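\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cQ{\mathcal Q}
\def\cX{\mathcal X}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ha}{{\textstyle\frac12}}

\begin{document}

\title[Curves with an automorphism of large prime order]{Curves with an automorphism of large prime order: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a curve of genus $g\geq4$ in characteristic $p\geq0$ with an automorphism of prime order $q\neq p$, where $q=2g+1$ or $q=g+1$. Arakelian and Speziali determined $\aut(\cX)$, assuming in the second case that $\cX$ is not hyperelliptic and $p\neq2,3$. Their proofs depend on classification theorems for finite simple groups and for curves with many automorphisms. We derive both results from one argument, based on the Riemann-Hurwitz formula, Kummer theory and Sylow's theorem. We also add a missing hyperelliptic exception in characteristic $2$.
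\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\geq0$, and let $\cX$ be an irreducible non-singular projective curve over $K$ of genus $g\geq2$. By a theorem of Homma \cite{homma}, a prime divisor of $|\aut(\cX)|$ which exceeds $g$ is equal to $g+1$ or to $2g+1$. This note is about the full automorphism group in these two cases. We borrow the terminology of \cite{AS}.

\begin{definition}
For a prime $q$, we call $\cX$ a \emph{$q$-curve} if it has an automorphism of order $q$. It is \emph{wild} if $q=p$, and \emph{tame} if $q\neq p$.
\end{definition}

In characteristic zero, the groups of $(2g+1)$-curves were found by Seyama \cite{seyama}; for $(g+1)$-curves, see Urz\'ua \cite{urzua} and Reyes-Carocca and Rojas \cite{RR}. Positive characteristic is the subject of the two main theorems of Arakelian and Speziali \cite[Theorems 3.5 and 4.7]{AS}. For tame curves of genus $g\geq4$, the first says that a subgroup of order $2g+1$ is normal unless the curve is Hermitian. The second says that, for non-hyperelliptic curves and $p\neq2,3$, a subgroup of order $g+1$ is normal, apart from one curve of genus $4$.

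The difficulty lies in groups with exactly two short orbits, one tame and one non-tame. For $q=2g+1$, it is shown in \cite{AS} that such a group is simple. Vdovin's theorem \cite{vdovin}, which rests on the classification of finite simple groups, then reduces the problem to Henn's list of curves with more than $8g^3$ automorphisms \cite{henn}. For $q=g+1$, a separate proof goes through the eleven cases of the structure theorem of Giulietti and Korchm\'aros for curves of even genus \cite{GK}.

We use none of these results, and no general bound on the order of an automorphism group. In Section \ref{common} we treat both values of $q$ together. The Riemann-Hurwitz formula forces the group to be doubly transitive on the non-tame orbit, with a cyclic two-point stabilizer of order larger than $q$. The ramification of this cyclic group finishes the proof. For $q=2g+1$ it gives the equation of the Hermitian curve (Section \ref{sec:2g+1}), and for $q=g+1$ it gives a contradiction (Section \ref{sec:g+1}). The statement of \cite[Theorem 3.5]{AS} turns out to need one more exception, which is hyperelliptic and occurs only for $p=2$; see Section \ref{remarks}.

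The reduction to two short orbits follows the plan of \cite{AS}, and the involution of Lemma \ref{involution} appears in \cite[Proposition 4.11]{AS}; all the proofs are given here. The implication \eqref{star} is Stichtenoth's argument for bounding wild inertia groups, see \cite[Theorem 11.78]{HKT}. The integers $a,b$ in Proposition \ref{key}, and the step of showing that $b=1$, also occur in Tafazolian's work on curves of positive $p$-rank with at least $900g^2$ automorphisms \cite[Sections 2 and 4]{taf}. The ramification of cyclic groups of order at least $2g+1$ is studied in general in \cite{IS,DGT}.

\section{Background and preliminary results}

General references are \cite[Chapter 11]{HKT} and \cite[Chapter 3]{stbook}. Let $G\leq\aut(\cX)$ and $P\in\cX$. We write $G_P=G_P^{(0)}\geq G_P^{(1)}\geq\cdots$ for the stabilizer of $P$ and its ramification groups. Then $G_P=G_P^{(1)}\rtimes H$, where $G_P^{(1)}$ is a $p$-group, trivial if $p=0$, and $H$ is cyclic of order not divisible by $p$. The orbit of $P$ is \emph{short} if $G_P\neq1$, and \emph{tame} if $G_P^{(1)}=1$. The Riemann-Hurwitz formula reads
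\[
2g-2=|G|\,\bigl(2g(\cX/G)-2\bigr)+\sum_{P\in\cX}d_P,\qquad d_P=\sum_{i\geq0}\bigl(|G_P^{(i)}|-1\bigr).
\]
We call $d_P/|G_P|$ the \emph{weight} of the orbit of $P$. It equals $1-1/|G_P|$ for a tame orbit, and is at least $1$ otherwise. So the weight of a short orbit is either $1/2$ or at least $2/3$. If $\cX/G$ is rational, the weights add up to $2+(2g-2)/|G|$.

The following two facts are standard.

\begin{lemma}\label{divides}
With the above notation, $|H|$ divides $d_P+1$.
\end{lemma}
\begin{proof}
Transitivity of the different in the tower $\cX\to\cX/H\to\cX/G$ gives $d_P=(|H|-1)+|H|d'$, where $d'$ is a different exponent of the second map.
\end{proof}

Let $T\leq\aut(\cX)$ be cyclic, of order $t$ not divisible by $p$. Suppose that $\cX/T$ is rational and that $T$ acts freely outside its set $\Phi$ of fixed points. By Kummer theory, $K(\cX)=K(x,y)$ with $K(x)=K(\cX)^T$ and $y^t=f(x)$. The \emph{exponent} $k_P$ of $P\in\Phi$ is the class of $v_P(y)$ modulo $t$, that is, of the order of $f$ at the branch point below $P$. The exponents are units, and their sum is $0$. The branch points and their exponents determine $f$ up to a $t$-th power, and hence they determine $\cX$. Replacing $y$ by a power, we may multiply all the exponents by any unit.

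\begin{lemma}\label{kummer}
Let $\sigma\in\aut(\cX)$ satisfy $\sigma\gamma\sigma^{-1}=\gamma^{\lambda}$ for all $\gamma\in T$. Then $k_{\sigma(P)}=\lambda k_P$ for all $P\in\Phi$.
\end{lemma}
\begin{proof}
The function $(y\circ\sigma)/y^\lambda$ is $T$-invariant, so its order at $P$ is a multiple of $t$.
\end{proof}

\section{On tame $q$-curves for $q=2g+1,\ g+1$}\label{common}

Let $\cX$ be a tame $q$-curve of genus $g\geq4$, let $G=\aut(\cX)$, and let $C\leq G$ have order $q$. Our goal is the following pair of theorems.

\begin{theorem}\label{A}
Let $q=2g+1$. Then $C$ is normal in $G$ and $|G|=cq$ with $c\in\{1,2,3\}$, unless one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] $p>0$, $g=r(r-1)/2$ for a power $r$ of $p$, and $\cX$ is isomorphic to the Hermitian curve $\cH:Y^{r+1}=X^r+X$.
\item[{\rm(b)}] $p=2$, $q$ is a Fermat prime, and $\cX$ is isomorphic to the hyperelliptic curve $\cF:Y^q=X^2+X$.
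\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $q=g+1$ and $p\neq2,3$, and let $\cX$ be non-hyperelliptic. Then $C$ is normal in $G$ and $|G|=cq$ with $c\in\{1,2,3,4\}$, unless $g=4$ and $\cX$ is isomorphic to
\[
\cQ:Y^5=X(X-1)^4(X-\ha)^2.
\]
\end{theorem}

In this section $\cX$ satisfies the hypotheses of either theorem. Let $\Omega$ be the set of fixed points of $C$, and let $n=|\Omega|$. The Riemann-Hurwitz formula for $C$ is
\begin{equation}\label{rhC}
2g=2q\,g(\cX/C)+(n-2)(q-1).
\end{equation}
As $q-1$ divides $2g$, it divides $2g(\cX/C)$. So $g(\cX/C)>0$ would give $2g\geq(q-2)(q-1)\geq3g$. Hence $\cX/C$ is rational, with $n=3$ if $q=2g+1$ and $n=4$ if $q=g+1$.

\subsection{The normalizer}

Let $N$ be the normalizer of $C$ in $G$, and put $c=|N/C|$. The group $N/C$ acts faithfully on the line $\cX/C$. Since $n\geq3$, it acts faithfully on $\Omega$ too. Conjugation on $C$ defines a homomorphism $\lambda:N/C\to\mathbb F_q^*$, to which Lemma \ref{kummer} applies. In particular, $\lambda=1$ on every element fixing a point of $\Omega$.

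\begin{lemma}\label{normalizer}
The group $N/C$ is cyclic and $c\leq n$. If $c=n$, then $N/C$ is regular on $\Omega$ and $\lambda$ is injective, so that $q\equiv1\pmod n$.
\end{lemma}
\begin{proof}
Let $n=3$. The three exponents are not all equal, because their sum is $0$. Thus $\lambda\neq1$ on a $3$-cycle. As the $3$-cycles are commutators in $\Sym_3$, we get $N/C\neq\Sym_3$, and the claims follow.

Let $n=4$. If $\lambda=1$ on a double transposition, the exponents can be scaled to $1,1,-1,-1$. Then $y^q=f(x)$ for a rational function $f$ of degree $2$, and $\cX$ is hyperelliptic. Hence $\lambda=-1$ on double transpositions, while $\lambda=1$ on transpositions. A Klein four-group in $\Sym_4$ contains an odd number of double transpositions, and its three involutions have product $1$. So $N/C$ contains no such group, and it is cyclic or a point stabilizer $\Sym_3$. The latter cannot fix a point of $\cX/C$, as it is not cyclic and $p\neq2,3$. Finally, the square of a $4$-cycle is a double transposition, so $\lambda$ has order $4$ if $c=4$.
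\end{proof}

\begin{lemma}\label{tame}
If $G_P^{(1)}\neq1$ for some $P\in\Omega$, then $n=3$, $p=2$, and $\cX$ is the curve $Y^q=X^2+X$, with $C$ acting by multiplication on $Y$.
\end{lemma}
\begin{proof}
The group $C$ normalizes $S=G_P^{(1)}$ and acts faithfully on $\cX/S$. This curve has genus less than $g$, so by the analogue of \eqref{rhC} the group $C$ has fewer than $n$ fixed points on it. Therefore $\sigma(P')=P''$ for some $\sigma\in S$ and distinct $P',P''\in\Omega$. Now $C$ and $\sigma C\sigma^{-1}$ are Sylow $q$-subgroups of $(SC)_{P''}=S_{P''}C$. After multiplying $\sigma$ by an element of $S_{P''}$, we may thus assume that $\sigma\in N$.

The $p$-element $\sigma$ now permutes $\Omega\setminus\{P\}$ non-trivially, so $p\leq n-1$. By our hypotheses, $n=3$ and $p=2$. Since $\lambda(\sigma)=1$, the exponents at $P'$ and $P''$ agree. Placing $P',P'',P$ over $0,1,\infty$ gives the equation.
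\end{proof}

\subsection{The short orbits}

For the rest of this section we assume that
\begin{equation}\label{hyp}
C\text{ is not normal in }G,\quad\text{and}\quad G_P^{(1)}=1\text{ for all }P\in\Omega.
\end{equation}
For $P\in\Omega$, the group $G_P$ is then cyclic, and $C$ is its only subgroup of order $q$. Hence \emph{an element of $G$ which maps some point of $\Omega$ into $\Omega$ belongs to $N$}.

\begin{proposition}\label{orbits}
Either $g=4$ and $\cX\cong\cQ$, or $c=n$, $q\geq13$, and $G$ has exactly two short orbits. In the latter case, one orbit contains $\Omega$ and has stabilizers of order $q$, and the other has weight strictly between $1$ and $7/6$.
\end{proposition}
\begin{proof}
As $q\nmid c$, the group $C$ is a Sylow subgroup of $G$. Thus $[G:N]\geq q+1$, and
\begin{equation}\label{mu}
0<\mu:=\frac{2g-2}{|G|}\leq\frac{2(q-2)}{cq(q+1)}.
\end{equation}
The curve $\cX/G$ is rational, so the weights add up to $2+\mu$. An orbit meeting $\Omega$ has weight at least $1-1/q$ and less than $1$.

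If $c=1$, then $\Omega$ meets $n$ orbits. This gives $\mu\geq n-2-n/q=(2g-2)/q$, so $G=C$, against \eqref{hyp}.

If $1<c<n$, then $\Omega$ meets at least two orbits. Since $\mu>0$, there is a third short orbit, and $\mu\geq1/2-2/q$. By \eqref{mu}, $(q-4)(q+1)\leq2(q-2)$, that is, $q\leq5$. So equality holds throughout: $q=5$, $g=4$ and $|G|=60$. A group of order $60$ with a non-normal Sylow $5$-subgroup is $\Alt_5$. As $p\nmid60$, its irreducible representations over $K$ have degrees $1,3,3,4,5$. No non-zero regular differential is $C$-invariant, because $\cX/C$ is rational, so $G$ acts irreducibly on the regular differentials. The canonical model of $\cX$ therefore lies in the hyperplane $x_1+\dots+x_5=0$ of $\mathbb P^4$, with $\Alt_5$ permuting the coordinates. It is cut out there by a quadric and a cubic. By Maschke's theorem, and since $\Alt_5$ is perfect, both forms can be chosen invariant. They are then symmetric, as each monomial of degree at most $3$ is fixed by a transposition. Thus $\Sym_5\leq G$, a contradiction.

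Hence $c=n$. By Lemma \ref{normalizer} and $g\geq4$, either $(n,q)=(4,5)$ or $q\geq13$. In the first case, a generator of $N/C$ with $\lambda=2$ acts on $\cX/C$ as $z\mapsto iz$ in a suitable coordinate, where $i^2=-1$. We may take the branch points to be $1,i,-1,-i$, with exponents $1,2,4,3$. A M\"obius map sends these points to $0,\ha,1,\infty$, so $\cX\cong\cQ$.

In the second case, $\Omega$ lies in one orbit, and $G_P=N_P=C$ for $P\in\Omega$. The other short orbits have total weight $1+1/q+\mu$. This is larger than $1$, and less than $1+1/13+1/21<7/6$ by \eqref{mu}. Two or more short orbits have total weight $1$ or at least $7/6$, so there is just one.
\end{proof}

\subsection{The non-tame orbit}\label{nontame}

Assume now the second alternative of Proposition \ref{orbits}. Let $\Delta$ be the orbit of weight larger than $1$. It is non-tame, so $p>0$. As $C$ acts freely on it, $|\Delta|=mq$ for an integer $m$. For $Q\in\Delta$, write $G_Q=S\rtimes H$ with $S=G_Q^{(1)}$, and put
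\[
s=|S|,\qquad h=|H|,\qquad w=\sum_{i\geq2}\bigl(|G_Q^{(i)}|-1\bigr).
\]
Thus $|G|=mqsh$ and $d_Q=sh+s-2+w$. Note that $p-1$ divides $w$.

\begin{lemma}\label{involution}
If $n=4$, some involution $\iota\in G$ has exactly two fixed points, and both lie in $\Delta$. In particular, $h$ is even.
\end{lemma}
\begin{proof}
Let $\iota$ be an involution in $N$. By Lemma \ref{normalizer}, it inverts $C$ and fixes no point of $\Omega$. It has two fixed points on $\cX/C$, neither of them a branch point. The fibre over each is a regular $C$-orbit, on which $\iota$ acts as a reflection $j\mapsto j_0-j$ of $\mathbb Z/q\mathbb Z$. So $\iota$ fixes one point in each of the two fibres. These points have stabilizers of even order, hence they lie in $\Delta$.
\end{proof}

The next result is the main step.

\begin{proposition}\label{key}
The group $S$ is regular on $\Delta\setminus\{Q\}$, and
\[
h=q+u,\qquad mu=2g-2,
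\]
where $u$ is a positive divisor of $q-3$ if $n=3$, and of $q-2$ if $n=4$.
\end{proposition}
\begin{proof}
The Riemann-Hurwitz formula for $G$ reads
\[
2g-2=mu,\qquad\text{where } u:=q(s-2+w)-sh.
\]
If $n=3$, then $u$ divides $2g-2=q-3$. If $n=4$, then $s$ is odd while $w$ and $h$ are even, so $u$ is odd and divides $g-1=q-2$. By Lemma \ref{divides}, $s-1+w=ah$ for an integer $a\geq1$. Setting $b=aq-s$, we obtain
\begin{equation}\label{ab}
bh=q+u\leq2q-2,\qquad a(q-h)=b+1-w.
\end{equation}
In particular, $b\geq1$. The bounds on the weight of $\Delta$ say that $0<s-2+w<sh/6$. Since $\max\{1,s-2\}\geq s/3$, they give $h\geq3$.

Next, the Riemann-Hurwitz formula for $S$ reads $2g-w=2s\,g(\cX/S)+D$, where $D$ is the contribution of the points other than $Q$. A short $S$-orbit of length $\ell$ contributes at least $2(s-\ell)\geq s$. So the right-hand side is either $0$ or at least $s$, and
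\begin{equation}\label{star}
s+w>2g\ \Longrightarrow\ w=2g\text{ and $S$ acts freely on }\cX\setminus\{Q\}.
\end{equation}

Suppose that $b\geq2$. The first relation in \eqref{ab} gives $h<q$, and then the second gives $b+h\geq q-1$. If $b\geq3$, then
\[
bh\geq3(b+h-3)\geq3(q-4)>2q-2,
\]
which is false. So $b=2$, and $u=2h-q$ is odd with $u\geq q-6>(q-2)/2$. Such a number cannot divide the even number $q-3$. Hence $n=4$, $u=q-2$, $h=q-1$ and $a=3-w$. As $w$ is a multiple of $p-1\geq4$, we find $w=0$ and $s=3q-2>2g$, against \eqref{star}.

Therefore $b=1$, which gives
\[
h=q+u,\qquad s=aq-1,\qquad w=au+2.
\]
We have $s\geq2g$: this is clear for $n=3$, and for $n=4$ the integer $a$ is even because $s$ is odd. By \eqref{star}, $w=2g$. Thus $a=m$ and $|\Delta|=s+1$, and the free action of $S$ on $\Delta\setminus\{Q\}$ is regular.
\end{proof}

It follows that $G$ is doubly transitive on $\Delta$. For any $Q'\in\Delta\setminus\{Q\}$, the group $G_Q\cap G_{Q'}$ is a complement of $S$ in $G_Q$, and we take it as our cyclic group $H$. Let $\ell_1,\dots,\ell_k$ be the lengths of its short orbits other than $\{Q\}$ and $\{Q'\}$. The Riemann-Hurwitz formula for $H$ reads $2g=2h\,g(\cX/H)+\sum(h-\ell_i)$. Since $h>g$, this becomes
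\begin{equation}\label{rhH}
2g=\sum_{i=1}^k(h-\ell_i),\qquad\text{with }\ \frac h2\leq h-\ell_i<h.
\end{equation}

\section{On $(2g+1)$-curves}\label{sec:2g+1}

In this section $q=2g+1$. We first deal with the curve of Lemma \ref{tame}. Its group is known \cite{stII}, but the computation we need is short.

\begin{lemma}\label{fermat}
Let $p=2$, and let $\cX$ and $C$ be as in the conclusion of Lemma \ref{tame}. Then $C$ is normal in $G$ if and only if $q$ is not a Fermat prime.
\end{lemma}
\begin{proof}
The hyperelliptic map is $y$, and its only branch point is $\infty$. So $G$ acts on $y$ by maps $y\mapsto\alpha y+\beta$, with kernel of order $2$. Such a map lifts to $\cX$ exactly when
\[
(\alpha y+\beta)^q+y^q=f^2+f\qquad\text{for some }f\in K[y].
\]
Here $\deg f\leq g$, so the right-hand side has no term of odd degree larger than $g$. In particular, $\alpha^q=1$. Write $q-1=2^ij$ with $j$ odd. If $\beta\neq0$, the left-hand side has a term of odd degree $q-2^i$. For $j>1$ this degree exceeds $g$, so $\beta=0$ and $|G|=2q$. For $j=1$, the polynomial $(y+1)^q+y^q=y^{2^i}+y+1$ has the form $f^2+f$. So $y\mapsto y+1$ lifts, and its lifts do not normalize $C$.
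\end{proof}

\begin{proposition}\label{hermitian}
If \eqref{hyp} holds, then $\cX$ is a Hermitian curve.
\end{proposition}
\begin{proof}
Here $g\neq4$, so Subsection \ref{nontame} applies. As $h>2g$, the sum \eqref{rhH} has a single term, and $\ell_1=h-2g=u+1$. Let $T\leq H$ be the stabilizer of the points of the corresponding orbit. Put $t=|T|\geq2$ and $r=u+2$. Then
\[
h=t(r-1),\qquad 2g=(t-1)(r-1).
\]
The group $T$ fixes a set $\Phi$ of $r+1$ points and acts freely elsewhere. By the Riemann-Hurwitz formula, $\cX/T$ is rational. Also $\Phi\subseteq\Delta$, because $q\nmid h$.

Suppose that $\sigma\in S$ maps $Q'$ into $\Phi$. For $\gamma\in T$, the elements $\sigma$ and $\gamma\sigma\gamma^{-1}$ of $S$ agree at $Q'$, so they are equal. Hence the centralizer of $T$ in $S$ is regular on $\Phi\setminus\{Q\}$. It follows that $r$ is a power of $p$ and, by Lemma \ref{kummer}, that the exponents of $\cX\to\cX/T$ are constant on $\Phi\setminus\{Q\}$. By symmetry they are constant on $\Phi\setminus\{Q'\}$, and so on all of $\Phi$. They are units with sum $0$, whence
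\[
t\mid r+1.
\]

In particular $12\leq2g\leq r(r-1)$, so $r\geq4$. Since $r-2=u$ divides $2g-2=(t-1)(r-1)-2$, we have $t\equiv3\pmod{r-2}$. This leaves $t=3$ or $t=r+1$. If $t=3$, then $q=2(r+1)-3$ is a multiple of $3$, which is absurd. Thus $t=r+1$ and $g=r(r-1)/2$.

Choose a coordinate on $\cX/T$ so that $Q$ and $Q'$ lie over $\infty$ and $0$. The other $r-1$ branch points form an orbit of the cyclic group $H/T$, so after scaling they are the $(r-1)$-th roots of unity. Therefore $\cX$ has equation $Y^{r+1}=X^r-X$. Rescaling $X$ and $Y$ turns this into the equation of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $C$ is normal, Lemma \ref{normalizer} gives $c\leq3$. Suppose that it is not. If \eqref{hyp} holds, Proposition \ref{hermitian} gives (a). Otherwise, Lemmas \ref{tame} and \ref{fermat} give (b).
\end{proof}

\section{On $(g+1)$-curves}\label{sec:g+1}

\subsection{Tame curves}

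Here it only remains to count involutions.

\begin{proof}[Proof of Theorem \ref{B}]
If $C$ is normal, Lemma \ref{normalizer} gives $c\leq4$. Suppose that $C$ is not normal and that $\cX\not\cong\cQ$. By Lemma \ref{tame} and Proposition \ref{orbits}, Subsection \ref{nontame} applies. Take for $Q,Q'$ the fixed points of the involution $\iota$ of Lemma \ref{involution}, so that $\iota\in H$.

By double transitivity, each of the $M=\binom{s+1}{2}$ pairs of points of $\Delta$ is the fixed set of a conjugate of $\iota$. Each conjugate swaps $(s-1)/2$ pairs, and each pair is swapped by exactly $h$ elements of $G$. Hence $M(s-1)/2\leq Mh$, that is,
\[
mq-2=s-1\leq2h\leq4q-4.
\]
So $m\leq3$. But $m=2(q-2)/u$ is even, and therefore $m=2$, $u=q-2$ and $h=2g$. Now \eqref{rhH} forces $k=2$ and $\ell_1=\ell_2=h/2$. The points of these two orbits are fixed by the only involution of $H$, which is $\iota$. This contradicts Lemma \ref{involution}.
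\end{proof}

\subsection{Wild curves}

The wild case is independent of the above. It is treated in \cite[Subsection 4.4]{AS} by means of results on separated polynomials. For completeness, we give a direct argument.

\begin{proposition}
Let $\cX$ be a non-hyperelliptic wild $(g+1)$-curve with $g\geq4$. Then $\cX$ has an equation $Y^p-Y=X^3+\varepsilon X$. The order of $\aut(\cX)$ is $2p$ if $\varepsilon\neq0$. If $\varepsilon=0$, it is $3p(p-1)$ for $p\equiv1\pmod3$ and $3p(p^2-1)$ for $p\equiv2\pmod3$. Except in the last case, $\aut(\cX)$ fixes the point at infinity $P_\infty$.
\end{proposition}
\begin{proof}
Formula \eqref{rhC} still holds if $n(p-1)$ denotes the degree of the different, and as before $\cX/C$ is rational and $n=4$. So $\cX$ has an Artin-Schreier equation $y^p-y=f(x)$, where $f$ has two simple poles or one triple pole. In the first case $\cX$ is hyperelliptic. In the second, linear substitutions give the stated equation.

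The field $K(y)$ is the only rational subfield of index $3$. For $g>4$ this follows from Castelnuovo's inequality. For $g=4$ it holds because two distinct trigonal pencils add up to the canonical class, which is that of $6P_\infty$. So $\aut(\cX)$ permutes the totally ramified points of $y$. If $\varepsilon\neq0$, the only such point is $P_\infty$. If $\varepsilon=0$, then $y$ is a Kummer cover with exponent $1$ over the points of $\mathbb F_p$ and $-p$ over $\infty$. For $p\equiv1\pmod3$, the point $P_\infty$ is then fixed, by Lemma \ref{kummer}. For $p\equiv2\pmod3$, all the exponents agree, so ${\rm PGL}(2,p)$ lifts and the orbit of $P_\infty$ has $p+1$ points.

As $x$ and $y$ have pole orders $p$ and $3$, an automorphism fixing $P_\infty$ has the form $(x,y)\mapsto(\gamma x+\varphi(y),\alpha y+\beta)$ with $\varphi\in K[y]$. It preserves the equation exactly when $\varphi=0$, $\alpha=\gamma^3\in\mathbb F_p^*$, $\beta\in\mathbb F_p$ and $\varepsilon(\gamma^2-1)=0$. The orders follow.
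\end{proof}

\section{Some remarks on the exceptional curves}\label{remarks}

\begin{rem}
All the exceptions occur. For $\cF$ this is Lemma \ref{fermat}. If $q=r^2-r+1$ is prime, then the group ${\rm PGU}(3,r)$ of $\cH$ has order $r^3(r^3+1)(r^2-1)$. This is a multiple of $q$ larger than $3q$, so $C$ is not normal, by Lemma \ref{normalizer}. For $p\neq2,3,5$, Bring's curve $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\mathbb P^4$ is a smooth canonical curve of genus $4$ on which $\Sym_5$ acts. By Theorem \ref{B}, it is $\cQ$.
\end{rem}

\begin{rem}
Theorem \ref{B} is \cite[Theorem 4.7]{AS}, and Theorem \ref{A} differs from \cite[Theorem 3.5]{AS} only by case (b). The proof in \cite{AS} leaves hyperelliptic curves aside after Lemma 3.8, although the statement includes them. Case (b) cannot be omitted: for $p=2$, the curve $Y^{17}=X^2+X$ has a non-normal subgroup of order $17$, and its genus $8$ is not that of a Hermitian curve.
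\end{rem}

\end{document}
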